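\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{egs}{Examples}
\newtheorem*{rmks}{Remarks}

\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\ep\epsilon
\newcommand\bbz{\mathbb Z}
\newcommand\bbn{\mathbb N}
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\cls\preccurlyeq
\newcommand\cgs\succcurlyeq
\newcommand\hsl{\widehat{\mathfrak{sl}}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\ee[1]{\tilde e_{#1}}
\newcommand\ff[1]{\tilde f_{#1}}
\newcommand\calr{\mathcal R}
\newcommand\calb{\mathcal B}
\newcommand\calc{\mathcal C}
\newcommand\ve{\mathbf e}
\newcommand\vs{\mathbf s}
\newcommand\vd{\mathbf d}
\newcommand\fa{\mathfrak a}
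\newcommand\fr{\mathfrak r}
\newcommand\fn{\mathfrak n}
\newcommand\wt{\operatorname{wt}}
\newcommand\ct{\operatorname{ct}}
\newcommand\lo{\operatorname{lo}}
\newcommand\hi{\operatorname{hi}}

\begin{document}

\title{Multipartition models for highest-weight $U_q(\hsl_n)$-crystals\\ from arbitrary node orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\gs2$ and any level, take a translation-invariant ordering of nodes which increases along diagonals. We show that the multipartitions without illegal hooks form a disjoint union of highest-weight $\hsl_n$-crystals. We describe the component containing the empty multipartition by forbidden configurations, determine exactly when it is the only component, and give a closed formula for the isomorphisms between the models. This extends a theorem of Fayers, and removes the alignment hypothesis from its higher-level version due to Sam and Tingley.
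\end{abstract}

\section{Introduction}

The usual combinatorial models for a highest-weight $\hsl_n$-crystal $B(\La)$ share one construction. The addable and removable nodes of a multipartition with a given residue are listed in some order, and a cancellation rule selects the node to be added or removed. Two questions arise for any choice of order: does the empty multipartition generate a copy of $B(\La)$, and which multipartitions does it generate?

In level $1$, Fayers \cite{fay} answered both questions for the orders defined by \emph{arm sequences}, a family which contains the models of Misra--Miwa \cite{mm} and Berg \cite{berg}. The crystal is $B(\La_0)$, and its vertices are the partitions without \emph{illegal hooks}. He later gave a second proof, connecting the models by chains of regularisation maps \cite{fay2}. Sam and Tingley \cite{st} used torus actions on quiver varieties to extend the theorem to higher levels. Their orders come from \emph{slope data}, and their combinatorial description requires the slope datum to be \emph{aligned}: the corners of the various Young diagrams must be at nearly the same height. Without this hypothesis the multipartitions with no illegal hooks can be too numerous to label $B(\La)$.

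The same difficulty is familiar for the crystals of higher-level Fock spaces \cite{jmmo}, where the vertices of $B(\La)$ are the Uglov or Kleshchev multipartitions. For multicharges lying close together there is a description by inequalities \cite{flotw}. Ariki, Kreiman and Tsuchioka \cite{akt} describe Kleshchev bipartitions by translating Littelmann's path criterion \cite{lit}. For general Uglov multipartitions there are characterisations using sequences of crystal isomorphisms \cite{jl,ger} or sequences of node removals \cite{jac}.

Here we answer both questions for every translation-invariant order which increases along diagonals. All the orders just mentioned are of this kind. The multipartitions without illegal hooks always form a union of highest-weight crystals, and $B(\La)$ is obtained by forbidding one further configuration, which we call an \emph{illegal walk}. We also find the necessary and sufficient condition which should replace alignment if only hooks are to be forbidden. Among the consequences are a criterion for Uglov and Kleshchev multipartitions in terms of beta-sets, a closed formula for the Mullineux map, and the $\hsl_n$ case of a conjecture of Kashiwara on monomial crystals \cite[Conjecture 1]{kash}.

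Our main tool is a formula which recovers the highest-weight vertex of a component from any one of its vertices, as a maximum over arrays of nodes. It is modelled on Greene's theorem \cite{gre} and on the piecewise-linear formulae in finite type of Berenstein--Zelevinsky \cite{bz} and Biane--Bougerol--O'Connell \cite{bbo}. We also use the passage from partitions to monomials introduced by Tingley \cite{ting}. The proof does not rely on the theorems of Fayers or Sam--Tingley.

The main theorem is stated in Section \ref{mainsec}, and Section \ref{crysec} lists the known results we use. In Section \ref{strandsec} we interpret illegal hooks as repeated crossings of lattice paths, and in Section \ref{arraysec} we prove the formula for the highest-weight vertex. Section \ref{proofsec} completes the proof, and Section \ref{specsec} contains the three consequences.

\section{The main theorem}\label{mainsec}

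\subsection{Multipartitions}

Fix $n\gs2$ and put $I=\bbz/n\bbz$. We write $\alpha_i$, $h_i$ and $\La_i$ ($i\in I$) for the simple roots, simple coroots and fundamental weights of $\hsl_n$, and $\delta$ for the null root. Fix also $\ell\gs1$ and $\kappa\in I^\ell$, and let $\La=\La_{\kappa_1}+\dots+\La_{\kappa_\ell}$. The set of positive integers is denoted $\bbn$.

A \emph{node} is a triple $p=(a,c,k)\in\bbz^2\times\{1,\dots,\ell\}$. It lies in row $a$, column $c$ and \emph{layer} $k$. Its \emph{content} is $\ct(p)=c-a$, and its \emph{residue} is $\kappa_k+c-a\in I$; an \emph{$i$-node} is a node of residue $i$. We also write $\ct(a,c)=c-a$ for points of $\bbz^2$. The group $\bbz^2$ acts on nodes by translating the first two coordinates. We put
\[\ve=(0,1),\qquad\vs=(1,0),\qquad\vd=(1,1),\qquad o_k=(1,1,k),\]
and think of $\ve$ and $\vs$ as steps east and south.

A \emph{multipartition} is a tuple $\la=(\la^1,\dots,\la^\ell)$ of partitions. We identify it with the set of nodes $(a,c,k)$ with $a\gs1$ and $1\ls c\ls\la^k_a$, whose size is written $|\la|$. A prime denotes the conjugate of a partition. A node is \emph{addable} or \emph{removable} if adding it to $\la$, or removing it from $\la$, gives another multipartition. If $\la$ has $c_i(\la)$ nodes of residue $i$, we set $\wt(\la)=\La-\sum_ic_i(\la)\alpha_i$.

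The \emph{border} of $\la$ consists of the nodes $(a,c,k)\notin\la$ with $a,c\gs1$ for which $a=1$, $c=1$ or $(a-1,c-1,k)\in\la$. Each layer has exactly one border node of each content.

\subsection{Multipartition models for $B(\La)$}\label{models}

\begin{defn}
A \emph{node order} is a choice of a total order $\prec$ on the $i$-nodes for each $i\in I$, such that
\begin{itemize}
\item[(O1)] $p\prec q$ implies $p+v\prec q+v$ for all $v\in\bbz^2$, and
\item[(O2)] $p\prec p+\vd$ for every node $p$.
\end{itemize}
\end{defn}

A relation $p\prec q$ or $p\cls q$ always includes the assertion that $p$ and $q$ have the same residue.

Given a node order, list the addable and removable $i$-nodes of $\la$ in decreasing order, writing $+$ for an addable node and $-$ for a removable one. This word is the \emph{$i$-signature} of $\la$. Cancel adjacent pairs $+-$ for as long as possible. The last surviving $-$ belongs to the \emph{good} node, and the first surviving $+$ to the \emph{cogood} node. We obtain $\ee i\la$ by removing the good node and $\ff i\la$ by adding the cogood node; the result is $0$ if there is no such node.

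\begin{defn}
An \emph{illegal hook} of $\la$ consists of a node $(a,c,k)\in\la$ and a layer $l$ such that
\[p\prec q\prec p+\vd,\qquad\text{where }p=(a,\la^k_a,k)\text{ and }q=\big((\la^l)'_c+1,c,l\big).\]
We write $\calr$ for the set of multipartitions with no illegal hook.
\end{defn}

\begin{egs}\leavevmode
\begin{enumerate}
\item Let $\ell=1$ and $\kappa_1=0$, and let $A$ be an arm sequence in the sense of \cite{fay}. For distinct nodes with $b-a+c-d=nt\gs0$, Fayers puts $(a,c)\succ(b,d)$ exactly when $c-d>A_t$, with $A_0=0$. This is a node order. Its illegal hooks are the hooks with length $nt$ and arm length $A_t$, so $\calr$ is his crystal $\calr_A$.
\item Take real numbers $x,y,\xi_1,\dots,\xi_\ell$ with $x+y>0$. Order nodes by the \emph{height} $\xi_k+xa+yc$, breaking ties by layer and then by content. When $x,y>0$ and there are no ties, this is the order given by a general slope datum, and $\calr$ is the set of $\xi$-regular multipartitions of \cite{st}. The datum is \emph{aligned} if $|\xi_k-\xi_l|<x+y$ for all $k,l$.
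\item Call a node order \emph{diagonal} if no node lies strictly between $p$ and $p+\vd$, for any $p$. Then $\calr$ contains all multipartitions. The orders used for Fock spaces are diagonal. One of them is the \emph{Kleshchev order}, in which $(a,c,k)\succ(b,d,l)$ when $(k,c-a,-a)$ is lexicographically smaller than $(l,d-b,-b)$.
\end{enumerate}
\end{egs}

Our second configuration is a lattice walk whose east and south steps are copied from the border of $\la$. Let $z$ be a node, $b\in\bbz^2$ and $u\in\{\ve,\vs\}$. We say that $z$ \emph{permits} the step from $b$ to $b+u$ if $z+b$ and $z+b+u$ both lie in the border of $\la$, and
\[\ct(z)\ls0\ \text{ if }u=\ve,\qquad\ct(z)\gs0\ \text{ if }u=\vs.\]
Every node permits every north or west step, that is, every step from $b$ to $b-u$.

\begin{defn}
A \emph{walk} for $\la$ consists of points $b_0,\dots,b_r\in\bbz^2$ with $b_0\notin\bbn^2$ and nodes $z_1\cls\dots\cls z_r$, such that $z_m$ permits the step from $b_{m-1}$ to $b_m$ for each $m$. The walk is \emph{illegal} if $b_r$ is $(1,|\la|+1)$ or $(|\la|+1,1)$. We write $\calb$ for the set of multipartitions with no illegal hook and no illegal walk.
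\end{defn}

A \emph{source} is an element killed by every $\ee i$.

\begin{thm}\label{main}
Let $n\gs2$ and $\kappa\in I^\ell$, and take any node order.
\begin{enumerate}
\item With the maps $\ee i,\ff i$ and $\wt$, the set $\calr$ is an $\hsl_n$-crystal. Each of its connected components is isomorphic to the crystal of an irreducible integrable highest-weight module.
\item The component containing the empty multipartition $\varnothing$ is $\calb$, and $\calb\cong B(\La)$.
\item We have $\calr=\calb$ if and only if both of the following hold:
\begin{enumerate}
\item there is no greatest $0$-node of the form $(1,c,k)$ with $c\gs1$, and no greatest $0$-node of the form $(a,1,k)$ with $a\gs1$ (where $k$ ranges over all layers);
\item no source of $\calr$ consists of a single non-empty row or column in one layer.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{egs}\leavevmode
\begin{enumerate}
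\item Suppose $p+n\ve\succ p$ and $p+n\vs\succ p$ for all $p$, as happens for arm sequences and slope data. Then (a) holds, and (b) says that $\{o_k,o_k+u,\dots,o_k+mu\}$ has an illegal hook whenever $u\in\{\ve,\vs\}$, $m\gs0$ and $o_k+mu\prec o_l$ for some $l\neq k$. (The proof shows that it is enough to check $m<n$.) In level $1$ there is nothing to check. For an aligned slope datum we have $o_l\prec o_k+mu+\vd$, which supplies the illegal hook. So the theorems of Fayers and Sam--Tingley are special cases.
\item Take $\kappa=(0,0,0)$ and $x,y>0$ with $x+y=1$. The datum $\xi=(0,0.9,1.8)$ is not aligned, but it satisfies (a) and (b), so $\calr\cong B(3\La_0)$. For $\xi=(0,1.1,1.8)$, the multipartition $((1),\varnothing,\varnothing)$ is a second source of $\calr$.
\item Take $n=3$, $\kappa=(0,1,0)$ and the Kleshchev order. Then $((1),(1),(1))$ has the illegal walk $(1,0),(1,1),\dots,(1,4)$, with
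\[z_1=(1,1,3),\qquad z_2=(1,0,2),\qquad z_3=z_4=(0,0,1).\]
Deleting any one layer leaves a Kleshchev bipartition. So, as Hu \cite{hu} observed, testing two layers at a time is not enough.
\end{enumerate}
\end{egs}

\section{Background on crystals}\label{crysec}

We refer to \cite{hk} for the general theory. All our crystals are semi-normal, so $\ep_i(b)$ and $\phi_i(b)$ count how many times $\ee i$ and $\ff i$ can be applied to $b$, and $\phi_i(b)-\ep_i(b)=\langle h_i,\wt(b)\rangle$.

\subsection{Signatures}\label{sigsec}

The \emph{excess} of a word in $+$ and $-$ is the number of $-$ signs minus the number of $+$ signs. We use the following standard facts (see \cite[\S4]{fay}).

The number $\ep$ of surviving $-$ signs in a word is the greatest excess of a prefix, the empty prefix included. The cogood sign is the one which follows the longest prefix of excess $\ep$, if that prefix is proper. Changing the cogood sign to $-$ makes it the good sign, and conversely. Between the cogood sign and any earlier $+$ there is a $-$, and between the good sign and any later $-$ there is a $+$. Finally, concatenation of signatures gives the tensor product rule.

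By \cite[Theorem 4.7]{mm}, the component of $\varnothing$ for the Kleshchev order in level $1$ is $B(\La_{\kappa_1})$. The tensor product of the highest-weight vertices generates $B(\La)$ in $B(\La_{\kappa_1})\otimes\dots\otimes B(\La_{\kappa_\ell})$, so we have the following well-known result.

\begin{thm}\label{klesh}
For the Kleshchev order, the component containing $\varnothing$ is isomorphic to $B(\La)$.
\end{thm}

\subsection{Monomials}

For a Laurent monomial $Y=\prod Y_i(t)^{y_i(t)}$ in variables $Y_i(t)$ with $t\in\bbz$, put
\[E_{i,t}(Y)=-\sum_{t'>t}y_i(t').\]
Let $t_i^-(Y)$ and $t_i^+(Y)$ be the least and greatest $t$ at which $E_{i,t}(Y)$ is maximal, when these exist.

\begin{thm}[{\cite[Proposition 4.1 and Theorem 4.3]{kash}}]\label{mono}
Let $i$ range over $\{1,\dots,M-1\}$, and put
\[A_i(t)=Y_i(t)Y_i(t+1)Y_{i+1}(t)^{-1}Y_{i-1}(t+1)^{-1},\]
with $Y_0(t)=Y_M(t)=1$. Define $\ff iY=A_i(t_i^-(Y))^{-1}Y$ and $\ee iY=A_i(t_i^+(Y))Y$, the result being $0$ if $t_i^\mp(Y)$ does not exist. Then the monomials form an $\fsl_M$-crystal, and each component containing a source is the crystal of a finite-dimensional irreducible module.
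\end{thm}

\subsection{Tableaux}

The crystal of a finite-dimensional irreducible $\fsl_M$-module can be realised on the semistandard tableaux of some shape with entries in $\{1,\dots,M\}$ \cite[Chapter 7]{hk}. The $y$-signature of a tableau $P$ is found by reading the rows from top to bottom, each from right to left, and writing $+$ for each $y$ and $-$ for each $y+1$.

Let $\Delta_{r,y}(P)$ be the number of entries from $\{r+1,\dots,y+1\}$ in the first $r$ rows. For $L\gs1$, let $\tau_{y,L}(P)$ be the number of entries $y+1$ in the first $y-L+1$ rows; this is $0$ if $L>y$.

\begin{lemma}\label{tab}
Let $1\ls y<M$.
\begin{enumerate}
\item For $1\ls r,x\ls y$, applying $\ff x$ increases $\Delta_{r,y}$ by $1$ if $x=r$, and preserves it otherwise. If $\ee xP=0$ for all $x\ls y$, then $\Delta_{r,y}(P)=0$.
\item We have $\ep_y(P)=\max_{L}\big(\tau_{y,L}(P)-\tau_{y-1,L}(P)\big)$. Let $L_0$ be the least $L$ attaining this maximum. If $\ff yP\neq0$, then applying $\ff y$ adds $1$ to $\tau_{y,L}$ for $L\ls L_0$, subtracts $1$ from $\tau_{y-1,L}$ for $L<L_0$, and changes no other $\tau$.
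\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\ff x$ changes one entry $x$, which lies in the first $x$ rows, to $x+1$. If $\ee1,\dots,\ee y$ kill $P$, then each entry which is at most $y+1$ equals its row number. This gives (1).

For $L\ls y$, the difference $\tau_{y,L}-\tau_{y-1,L}$ is the excess of the prefix consisting of the signs from the first $y-L$ rows and the $-$ signs from row $y-L+1$. Every $y+1$ in row $y+1$ has a $y$ above it, so one of these prefixes has maximal excess. The description of the cogood sign in \S\ref{sigsec} shows that it comes from row $y-L_0+1$, and (2) follows.
\end{proof}

\section{Strands}\label{strandsec}

From now on we work with an arbitrary node order.

\subsection{Illegal hooks are repeated crossings}

A \emph{strand} is a pair $\alpha=(k,s)$, where $k$ is a layer and $s$ is an integer in the class $\kappa_k$. Given $\la$ and $x\in\bbz$, let $\rho_\alpha(x)$ be the border node in layer $k$ with content $x-s$. Its residue is $x$ modulo $n$. For fixed $x$, the nodes $\rho_\alpha(x)$ run once through the border nodes of this residue. For each $x$ exactly one of the following holds.
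\begin{itemize}
\item $\rho_\alpha(x)=q$ and $\rho_\alpha(x+1)=q+\ve$, where $q=((\la^k)'_c+1,c,k)$ for some $c\gs1$. We say that $\alpha$ is \emph{horizontal} at $x$.
\item $\rho_\alpha(x)=p+\vd$ and $\rho_\alpha(x+1)=p+\ve$, where $p=(a,\la^k_a,k)$ for some $a\gs1$. We say that $\alpha$ is \emph{vertical} at $x$.
\end{itemize}
Distinct strands $\alpha,\beta$ \emph{cross} at $x$ if the relative order of $\rho_\alpha(x)$ and $\rho_\beta(x)$ differs from that of $\rho_\alpha(x+1)$ and $\rho_\beta(x+1)$.

\begin{lemma}\label{cross}
A multipartition lies in $\calr$ if and only if any two strands cross at most once.
\end{lemma}

\begin{proof}
By (O1), two strands can cross at $x$ only if one, say $\alpha$, is vertical and the other, $\beta$, is horizontal. Write $p=(a,\la^k_a,k)$ and $q=((\la^l)'_c+1,c,l)$ for the corresponding nodes. The strands cross at $x$ exactly when $p\prec q\prec p+\vd$, and then $\beta$ is the greater strand at $x+1$. Every pair $p,q$ of this form with equal residues arises from some $\alpha,\beta,x$.

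Suppose there is such a crossing. For $x'\ll0$ both $\rho_\alpha(x')$ and $\rho_\beta(x')$ lie in column $1$, so for some $v\in\bbz^2$ we have
\[\rho_\beta(x')=q+v,\qquad\rho_\alpha(x')=p+v+(c-\la^k_a)\vd.\]
Thus $\beta$ is the greater strand at $x'$ if and only if $c\ls\la^k_a$, that is, $(a,c,k)\in\la$. So illegal hooks correspond to crossings which return two strands to their initial order. There is such a crossing exactly when some pair crosses at least twice.
\end{proof}

In particular, the definition of $\calr$ is symmetric under \emph{conjugation}, by which we mean interchanging rows with columns, negating $\kappa$ and transporting the order.

\subsection{$\calr$ is an $\hsl_n$-crystal}

An \emph{$i$-overlap} of $\la$ is a removable $i$-node $\fr$ together with an addable node $\fa$ such that $\fr\prec\fa\prec\fr+\vd$. Suppose two strands cross at both $x-1$ and $x$. One of them is horizontal and then vertical, so it passes through $\fr+\vs,\fr+\vd,\fr+\ve$ for a removable node $\fr$. The other passes through $\fa+\vs,\fa,\fa+\ve$ for an addable node $\fa$. For strands of these shapes, the two crossings occur exactly when $\fr\prec\fa\prec\fr+\vd$. So overlaps correspond to pairs of consecutive crossings, and elements of $\calr$ have no overlaps.

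\begin{propn}\label{closed}
The operators $\ee i,\ff i$ map $\calr$ to $\calr\sqcup\{0\}$.
\end{propn}

\begin{proof}
Let $\la\in\calr$ and $\mu=\ff i\la=\la\cup\{\fn\}$. Since $n\gs2$, the addable and removable $i$-nodes other than $\fn$ are the same for $\la$ and $\mu$. An $i$-overlap of $\mu$ would therefore have the form $\fn\prec\fa\prec\fn+\vd$. As $\fn$ is cogood, $\la$ would have a removable node $\fr$ with $\fn\prec\fr\prec\fa$, and then $\fr,\fa$ would be an overlap of $\la$. So $\mu$ has no $i$-overlap.

The nodes $\rho_\alpha(x)$ are the same for $\la$ and $\mu$ unless $x\equiv i$. If $x\equiv i$, the number of times two given strands cross between $x-1$ and $x+1$ has the same parity for $\la$ and $\mu$, and is at most $1$ for both. So each pair of strands crosses equally often for $\la$ and $\mu$, and $\mu\in\calr$.

If instead $\mu=\ee i\la=\la\setminus\{\fn\}$, an $i$-overlap of $\mu$ would have the form $\fr\prec\fn\prec\fr+\vd$. An addable node between $\fr$ and $\fn$ would then give an overlap of $\la$. The rest of the argument is unchanged.
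\end{proof}

Attach to each addable node $\fa$ a \emph{mark} at $\fa$ with sign $+$, and to each removable node $\fr$ a mark at $\fr+\vd$ with sign $-$. When a node $\fn$ is added to a multipartition, the formal signed sum of the marks changes by
\begin{equation}\label{markchange}
-(\fn)-(\fn+\vd)+(\fn+\ve)+(\fn+\vs).
\end{equation}
Indeed, $\fn$ changes from addable to removable; either $\fn+\ve$ becomes addable or $\fn-\vs$ ceases to be removable, but not both; and likewise with $\ve$ and $\vs$ interchanged. By induction, the sum of the signs in the $i$-signature of $\la$ is $\langle h_i,\wt(\la)\rangle$. With Proposition \ref{closed} and \S\ref{sigsec}, this shows that $\calr$ is an $\hsl_n$-crystal.

\subsection{Marks near the cogood node}

For $\la\in\calr$ and a node $p$, let $g_\la(p)$ be the number of negative marks which are $\cgs p$, minus the number of positive marks which are $\cgs p$. Since $\la$ has no overlaps, its marks are ordered in the same way as the nodes they are attached to. So if $p$ is an $i$-node, then $g_\la(p)$ is the excess of a prefix of the $i$-signature, and
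\begin{equation}\label{gbound}
g_\la(p)\ls\ep_i(\la).
\end{equation}

\begin{lemma}\label{plateau}
Suppose $\la\in\calr$ and $\ff i\la=\la\cup\{\fn\}$. Then every mark of $\la$ of residue $i$, other than $\fn$, is either $\prec\fn$ or $\succ\fn+\vd$. Consequently
\[g_\la(p)=\ep_i(\la)\ \text{ if }\fn\prec p\cls\fn+\vd,\qquad g_\la(p)<\ep_i(\la)\ \text{ if }p\cls\fn.\]
\end{lemma}

\begin{proof}
An addable or removable node smaller than $\fn$ has its mark $\prec\fn$, because $\la\in\calr$. One greater than $\fn$ has its mark $\succ\fn+\vd$, because $\ff i\la\in\calr$. The rest follows from the description of the cogood sign.
\end{proof}

Let $J\subseteq I$, and let $F$ be an integer-valued function on the nodes with residue in $J$, such that $p\prec q$ implies $F(p)\ls F(q)$. Define the monomial $Y_F(\la)$ to have a factor $Y_i(F(p))^{\pm1}$ for each mark $p$ of $\la$ with residue $i\in J$ and sign $\pm$.

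\begin{lemma}\label{coarse}
Let $\la\in\calr$ and $i\in J$. If $\ff i\la=0$ then $t_i^-(Y_F(\la))$ does not exist, and if $\ee i\la=0$ then $t_i^+(Y_F(\la))$ does not exist. If $\mu=\ff i\la=\la\cup\{\fn\}$ and $F(\fn)<F(\fn+\vd)$, then
\[t_i^-(Y_F(\la))=F(\fn),\qquad t_i^+(Y_F(\mu))=F(\fn+\vd)-1.\]
\end{lemma}

\begin{proof}
The number $E_{i,t}(Y_F(\la))$ is the excess of a prefix of the $i$-signature. This prefix is the whole signature for $t\ll0$ and is empty for $t\gg0$, which proves the first assertion.

By Lemma \ref{plateau}, for $F(\fn)\ls t<F(\fn+\vd)$ the prefix for $\la$ ends just before $\fn$ and the prefix for $\mu$ ends at $\fn$. Both have maximal excess. For $t<F(\fn)$ the prefix for $\la$ contains the cogood sign, and for $t\gs F(\fn+\vd)$ the prefix for $\mu$ omits the good sign, so these do not have maximal excess.
\end{proof}

\section{Arrays}\label{arraysec}

Adjoin symbols $\infty$ and $-\infty$, respectively greater and smaller than every node and fixed by translations. Put $g_\la(\infty)=0$. We write $[S]$ for $1$ if the statement $S$ is true, and $0$ otherwise.

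\begin{defn}
For $j\in I$, a \emph{$j$-array} is a function $T$ on $\bbn^2$ such that
\begin{itemize}
\item each $T(b)$ is either $\infty$ or a node of residue $j+\ct(b)$, and all but finitely many are $\infty$;
\item $T(b+u)\cgs T(b)+u$ for all $b\in\bbn^2$ and $u\in\{\ve,\vs\}$.
\end{itemize}
The \emph{support} of $T$ is the Young diagram $\{b\mid T(b)\neq\infty\}$. The \emph{score} of $T$ for $\la\in\calr$ is
\[G_\la(T)=\sum_{b\in\bbn^2}g_\la(T(b)).\]
\end{defn}

When discussing $j$-arrays, we call $b\in\bbz^2$ an \emph{$i$-position} if $j+\ct(b)=i$.

\begin{propn}\label{exchange}
Suppose $\la\in\calr$ and $\mu=\ff i\la=\la\cup\{\fn\}$. Let $q$ be a $j$-node or $-\infty$, and let $T$ be a $j$-array with $T(1,1)\cgs q$. Let $\mathcal T$ be the set of $j$-arrays $T'$ with $T'(1,1)\cgs q$ which agree with $T$ away from the $i$-positions. Then
\[\max_{\mathcal T}G_\mu-\max_{\mathcal T}G_\la=[i=j]\,[q\cls\fn+\vd].\]
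\end{propn}

\begin{proof}
By \eqref{markchange}, for every node $p$ we have
\begin{equation}\label{gchange}
g_\mu(p)-g_\la(p)=[p\cls\fn]+[p\cls\fn+\vd]-[p\cls\fn+\ve]-[p\cls\fn+\vs].
\end{equation}
No two $i$-positions are adjacent. So the entries at the $i$-positions $b\in\bbn^2$ can be chosen independently, subject to $\lo(b)\cls T'(b)\cls\hi(b)$, where
\[\lo(b)=\max\{T(b-u)+u\mid b-u\in\bbn^2\},\qquad\hi(b)=\min\{T(b+u)-u\}.\]
Here $u$ ranges over $\{\ve,\vs\}$, and we set $\lo(1,1)=q$.

We claim that the maxima of $g_\mu$ and $g_\la$ on this interval differ by
\begin{equation}\label{gain}
[\hi(b)\cls\fn]+[\lo(b)\cls\fn+\vd].
\end{equation}
If $\hi(b)\cls\fn$ then $g_\mu=g_\la+2$ throughout the interval, and if $\lo(b)\succ\fn+\vd$ then $g_\mu=g_\la$ throughout. Otherwise the interval contains a node $p$ with $\fn\prec p\cls\fn+\vd$. Then Lemma \ref{plateau} and \eqref{gbound} show that the two maxima are $\ep_i(\la)+1$ and $\ep_i(\la)$. This proves the claim.

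By \eqref{gchange}, the total contribution of the fixed entries decreases by
\[\sum[T(b+u)-u\cls\fn],\]
summed over $i$-positions $b\in\bbz^2$ and $u\in\{\ve,\vs\}$ with $b+u\in\bbn^2$. If $b\in\bbn^2$, there are two values $T(b+u)-u$; the smaller is $\hi(b)$ and the larger is $\lo(b+\vd)-\vd$. If one coordinate of $b$ is zero and the other is positive, there is one value, namely $\lo(b+\vd)-\vd$. No other $b$ contributes. So this sum cancels all the terms \eqref{gain} except $[\lo(1,1)\cls\fn+\vd]$, which is present only when $i=j$.
\end{proof}

\begin{thm}\label{source}
Each component of $\calr$ has a unique source. If $\la^\circ$ is the source of the component containing $\la$, and $q$ is a $j$-node or $-\infty$, then
\[\big|\{j\text{-nodes }p\in\la^\circ\mid p+\vd\cgs q\}\big|=\big|\{j\text{-nodes }p\in\la\mid p+\vd\cgs q\}\big|-\max_TG_\la(T),\]
where $T$ ranges over the $j$-arrays with $T(1,1)\cgs q$. The maximum is attained by an array supported in $\{1,\dots,|\la|\}^2$.
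\end{thm}

\begin{proof}
Every $\la$ is obtained from some source by applying at most $|\la|$ operators $\ff i$. For a source, \eqref{gbound} shows that the maximum is $0$, attained by the array with empty support. By Proposition \ref{exchange}, the maximum exists for every $\la$, and the right-hand side is constant on each component. So the formula holds for any source $\la^\circ$ in the component. The numbers on the left determine $\la^\circ$, which is therefore unique.

Proposition \ref{exchange} also shows that an optimal array for $\ff i\la$ can be obtained from an optimal array for $\la$ by changing entries at $i$-positions only. This lengthens the first row and first column of the support by at most $1$, and the last assertion follows.
\end{proof}

For $K,L\in\{0,1,\dots,\infty\}$, define
\[D^j_{K,L}(\la)=\max\{G_\la(T)\mid T\text{ a $j$-array whose support has at most $K$ rows and $L$ columns}\},\]
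and write $D^j_L=D^j_{\infty,L}$. These integers lie between $0$ and $|\la|$, and increase weakly with $K$ and $L$. Each of the sets $\{(K,L)\mid D^j_{K,L}(\la)\gs t\}$ has finitely many minimal elements, all with finite coordinates. So there is an integer $C\gs1$, depending on $\la$, such that
\begin{equation}\label{stable}
D^j_{K,L}(\la)=D^j_{\min\{K,C\},\min\{L,C\}}(\la)\qquad\text{for all }j,K,L.
\end{equation}

\section{Proof of the main theorem}\label{proofsec}

\subsection{Subcrystals of finite type}

We shall apply the next result with a large modulus in place of $n$, so we write the modulus as $M$.

\begin{propn}\label{finite}
Consider the crystal $\calr$ for a node order with residues in $\bbz/M\bbz$. Let $\calc$ be a component of the crystal obtained by deleting the $0$-arrows. There is a map $P$ from $\calc$ to a crystal of semistandard tableaux which commutes with $\ee x$ and $\ff x$ for $1\ls x<M$. It satisfies
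\[\Delta_{r,y}(P(\la))=D^r_{r,\,y-r+1}(\la)\qquad\text{for }1\ls r\ls y<M.\]
\end{propn}

\begin{proof}
The elements of $\calc$ all have the same $0$-nodes. This bounds the lengths of their first rows and columns, so $\calc$ is finite. Let $S$ be the finite set of $1$-nodes $\fn-(x-1)\ve$, where $1\ls x<M$ and $\fn$ is an $x$-node of an element of $\calc$.

Build a set $Z$ by repeatedly taking the least remaining $p\in S$, putting $p+\vd$ in $Z$, and discarding the elements of $S$ smaller than $p+\vd$. Successive elements $z\prec z'$ of $Z$ satisfy $z+\vd\cls z'$. So for each $p$ in the original set $S$ there is exactly one $z\in Z$ with $p\prec z\cls p+\vd$.

For an $x$-node $p$ with $1\ls x<M$, put
\[F(p)=\big|\{z\in Z\mid z+(x-1)\ve\cls p\}\big|.\]
If $\fn$ is an $x$-node of an element of $\calc$, then
\[F(\fn+\vd)=F(\fn)+1,\qquad F(\fn+\ve)=F(\fn)\ \ (x<M-1),\qquad F(\fn+\vs)=F(\fn)+1\ \ (x>1).\]
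By \eqref{markchange}, adding $\fn$ multiplies $Y_F$ by $A_x(F(\fn))^{-1}$. Lemma \ref{coarse} now shows that $Y_F$ commutes with the operators of Theorem \ref{mono}. The image of $\calc$ is connected and contains a source, so it can be identified with a crystal of tableaux. This defines $P$.

The arrays which define $D^r_{r,y-r+1}$ are the $r$-arrays with $T(r+1,1)=T(1,y-r+2)=\infty$. These two points are a $0$-position and a $(y+1)$-position. So for $1\ls x\ls y$, Proposition \ref{exchange} shows that applying $\ff x$ increases $D^r_{r,y-r+1}$ by $[x=r]$. The finite entries of these arrays have residues in $\{1,\dots,y\}$, so by \eqref{gbound} we have $D^r_{r,y-r+1}(\la)=0$ if $\ee1,\dots,\ee y$ kill $\la$. The formula follows from Lemma \ref{tab}(1) by induction on $|\la|$.
\end{proof}

\subsection{Every component of $\calr$ is a highest-weight crystal}

For $\la\in\calr$, $i\in I$ and $L\gs1$, put
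\[w_{i,L}(\la)=D_L^{i-L+1}(\la)-D_{L-1}^{i-L+1}(\la).\]
We write $w(\la)$ for this family of numbers. It is zero when $\la$ is a source. We now show that $w$ changes by a rule which does not involve $\kappa$ or the order. The rule is that of Leclerc, Thibon and Vasserot for multisegments \cite[Theorem 4.1]{ltv}, if $w_{i,L}$ is read as the number of segments which end in $i$ and have length at least $L$.

\begin{propn}\label{rule}
For $\la\in\calr$ we have $\ep_i(\la)=\max_L\big(w_{i,L}(\la)-w_{i-1,L}(\la)\big)$. Let $L_0$ be the least $L$ attaining this maximum. If $\ff i\la\neq0$, then $w(\ff i\la)$ is obtained from $w(\la)$ by adding $1$ to $w_{i,L}$ for $L\ls L_0$ and subtracting $1$ from $w_{i-1,L}$ for $L<L_0$.
\end{propn}

\begin{proof}
By adding a constant to all the $\kappa_k$, we may assume $i\neq0$. Choose $C$ so that \eqref{stable} holds for $\la$, and for $\mu=\ff i\la$ if this is non-zero. Let $M>2C+2n$ be a multiple of $n$.

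We pass to residues modulo $M$. Take one layer for each pair $(k,s)$ with $s\in\bbz/M\bbz$ and $s\equiv\kappa_k\pmod n$, and give the node $(a,c,(k,s))$ the residue $s+c-a$. For each $x\in\bbz/M\bbz$, forgetting $s$ is a bijection from the new $x$-nodes to the old nodes of residue $x$ modulo $n$. These bijections commute with translations, so the order pulls back to a node order.

Let $\hat\la$ have $\la^k$ in each layer $(k,s)$. An illegal hook of $\hat\la$ would project to one of $\la$, so there is none. The bijections identify signatures, arrays and scores for $\hat\la$ with those for $\la$. Hence $\ep_x(\hat\la)=\ep_x(\la)$ and $D^x_{K,L}(\hat\la)=D^x_{K,L}(\la)$. Moreover $\hat\mu$ is obtained from $\hat\la$ by applying $\ff x$ once for each $x\equiv i\pmod n$, in any order, because no two of these residues are adjacent. None of them is $0$, so Proposition \ref{finite} applies to $\hat\la$ and $\hat\mu$ together.

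We claim that
\[\tau_{y,L}(P(\hat\la))=w_{y,L}(\la)\qquad\text{for }2C\ls y<M\text{ and }L\gs1,\]
and likewise for $\mu$. Put $r=y-L+1$. If $r\gs1$, the left-hand side is
\[\Delta_{r,y}(P(\hat\la))-\Delta_{r,y-1}(P(\hat\la))=D^r_{r,L}(\la)-D^r_{r,L-1}(\la).\]
By \eqref{stable}, this equals $w_{y,L}(\la)$ when $r\gs C$. When $r<C$ we have $L-1\gs C$, and both sides of the claim vanish.

Now choose $x\equiv i$ with $2C<x\ls2C+n$. The integers $y=x-1,\dots,x+n-2$ represent all residues modulo $n$, and the claim applies to them. In passing from $\hat\la$ to $\hat\mu$, apply $\ff x$ first. The remaining operators do not affect $\tau_{y,L}$ for these $y$, so the proposition follows from Lemma \ref{tab}(2).
\end{proof}

\begin{thm}\label{iso}
Let $\calc$ and $\calc'$ be components of the crystals $\calr$ for two choices of $\kappa$ and the node order. Suppose the weights of their sources agree modulo $\delta$. Then there is a bijection $\calc\to\calc'$ which commutes with all $\ee i,\ff i$. It sends $\la$ to the unique $\mu\in\calc'$ such that
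\[D^j_L(\mu)=D^j_L(\la)\qquad\text{for all }j\in I\text{ and }L\gs1.\]
\end{thm}

\begin{proof}
The displayed condition is equivalent to $w(\mu)=w(\la)$. First we show that $w$ is injective on each component. The change in Proposition \ref{rule} increases $w_{i,L}-w_{i-1,L}$ by $2$ for $L<L_0$, by $1$ for $L=L_0$, and by $0$ for $L>L_0$. After the change, $L_0$ is therefore the greatest $L$ at which this difference is maximal. So $w(\la)$ determines both $\ep_i(\la)$ and, if $\ee i\la\neq0$, the family $w(\ee i\la)$. Injectivity follows by induction on $|\la|$, since the source is unique.

Next apply the same sequence of operators $\ff i$ to the two sources. By induction using Proposition \ref{rule}, the results are either both zero, or have the same $w$ and the same weight modulo $\delta$. (In the latter case they have the same $\ep_i$ and hence the same $\phi_i$, so the induction continues.) Every element of $\calc$ or $\calc'$ is obtained in this way, and the theorem follows.
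\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\calc$ be a component with source $\la^\circ$. Then $\wt(\la^\circ)$ is dominant of level $\ell$, so modulo $\delta$ it equals $\La_{\kappa'_1}+\dots+\La_{\kappa'_\ell}$ for some $\kappa'$. Apply Theorem \ref{iso}, taking $\calc'$ to be the component of $\varnothing$ for $\kappa'$ and the Kleshchev order. Theorem \ref{klesh} gives $\calc\cong B(\wt(\la^\circ))$.
\end{proof}

\subsection{The component containing $\varnothing$ is $\calb$}

In this subsection we regard $j$ as an integer. Call a $j$-array $T$ \emph{tight} for $\la\in\calr$ if $G_\la(T)=c_j(\la)$. By Theorem \ref{source} with $q=-\infty$, we have $\la^\circ=\varnothing$ if and only if there is a tight $j$-array for every $j$.

For a partition $\nu$ and an integer $s$, define the \emph{beta-set} $X(\nu,s)=\{s+\nu_a-a\mid a\gs1\}$. A strand $\alpha=(k,s)$ is vertical exactly at the elements of $X_\alpha=X(\la^k,s)$. Given a $j$-array $T$, put
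\begin{equation}\label{nualpha}
\nu^\alpha=\{b\in\bbn^2\mid T(b)\cls\rho_\alpha(j+\ct(b))\}.
\end{equation}
This is a Young diagram, because $\rho_\alpha(x+1)\cls\rho_\alpha(x)+\ve$ and $\rho_\alpha(x-1)\cls\rho_\alpha(x)+\vs$. We extend $T$ to $\bbz^2$ by giving it the value $-\infty$ outside $\bbn^2$.

\begin{lemma}\label{tight}
The following are equivalent.
\begin{enumerate}
\item $T$ is tight.
\item For every strand $\alpha$, one of the sets $X_\alpha$ and $X(\nu^\alpha,j)$ contains the other.
\item If a $j$-node $z$ permits a step from $b$ to $b'$, and $T(b)\cls z+b$, then $T(b')\cls z+b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_\alpha(x)=[x-1\in X_\alpha]-[x\in X_\alpha]$. This is the sign of the mark at $\rho_\alpha(x)$, or $0$ if there is no mark there. Let $m_\alpha(x)$ be the number of $b\in\nu^\alpha$ with $j+\ct(b)=x$. Every mark lies in the border, so
\[G_\la(T)=-\sum_\alpha\sum_x\sigma_\alpha(x)m_\alpha(x),\]
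where only finitely many terms are non-zero.

Fix $\alpha=(k,s)$, and write $X=X_\alpha$ and $X'=X(\nu^\alpha,j)$. We have $m_\alpha(x+1)-m_\alpha(x)=[x\notin X']-[x\gs j]$, so summation by parts gives
\[\sum_x\sigma_\alpha(x)m_\alpha(x)=\sum_{x\in X}\big(m_\alpha(x+1)-m_\alpha(x)\big)=|X\setminus X'|-|\{x\in X\mid x\gs j\}|.\]
The number of nodes of $\la^k$ with content $j-s$ is $|\{x\in X\mid x\gs j\}|-\max\{0,s-j\}$, and each $j$-node of $\la$ is counted in this way by exactly one strand. Since $|X\setminus X'|-|X'\setminus X|=s-j$, we obtain
\[c_j(\la)-G_\la(T)=\sum_\alpha\min\big\{|X_\alpha\setminus X(\nu^\alpha,j)|,\ |X(\nu^\alpha,j)\setminus X_\alpha|\big\}.\]
So (1) and (2) are equivalent. Note that (2) means $X'\subseteq X$ when $s\gs j$, and $X\subseteq X'$ when $s\ls j$.

Condition (3) always holds for north and west steps. For the other steps, put $\bar\nu^\alpha=\nu^\alpha\cup(\bbz^2\setminus\bbn^2)$, and associate to a $j$-node $z$ in layer $k$ the strand $\alpha=(k,s)$ with $s=j-\ct(z)$. Write $x=j+\ct(b)$. Then $z$ permits the east step from $b$ exactly when
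\[z+b=\rho_\alpha(x),\qquad s\gs j,\qquad x\notin X,\]
and permits the south step from $b$ exactly when
\[z+b=\rho_\alpha(x),\qquad s\ls j,\qquad x-1\in X.\]
Condition (3) says that no such step leaves $\bar\nu^\alpha$. An east step from some point with $j+\ct(b)=x$ leaves $\bar\nu^\alpha$ if and only if $x\in X'$. A south step from some such point leaves $\bar\nu^\alpha$ if and only if $x-1\notin X'$. Hence (3) is equivalent to (2).
\end{proof}

The next result completes the proof of Theorem \ref{main}(2).

\begin{propn}\label{walks}
For $\la\in\calr$, the following are equivalent.
\begin{enumerate}
\item $\la^\circ=\varnothing$.
\item $\la$ has no illegal walk.
\item Only finitely many points of $\bbn^2$ are endpoints of walks for $\la$.
\end{enumerate}
\end{propn}

\begin{proof}
Assume (1), and take a walk whose nodes $z_m$ have residue $j$. By Theorem \ref{source} there is a tight $j$-array $T$ supported in $\{1,\dots,|\la|\}^2$. Since $T(b_0)=-\infty$, Lemma \ref{tight}(3) gives $T(b_m)\cls z_m+b_m$ for every $m\gs1$, by induction. So $T(b_r)\neq\infty$, and the walk is not illegal.

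Assume (2). Any walk can be extended by north and west steps, so every endpoint in $\bbn^2$ lies in $\{1,\dots,|\la|\}^2$. This gives (3).

Assume (3), fix $j$, and consider walks whose nodes have residue $j$. If $b\in\bbn^2$ is the endpoint of such a walk, we claim that the final node $z_r$ has a least possible value $\zeta(b)$. Suppose the last east or south step is the $m$th. Then $b_m\in\bbn^2$, and we may replace all later nodes by $z_m$. By (3) there are finitely many possibilities for $b_m$. A given east step is permitted by only finitely many nodes, because only finitely many nodes $((\la^l)'_c+1,c,l)$ have content below a given bound; the same holds for south steps, by symmetry. So there are finitely many possibilities for $z_m$, which proves the claim.

Put $T(b)=\zeta(b)+b$ for these $b$, and $T(b)=\infty$ for all other $b\in\bbn^2$. Extending walks north and west shows that $T$ is a $j$-array. If $z$ is a $j$-node with $T(b)\cls z+b$, then either $b\notin\bbn^2$ or some walk ends at $b$ with $z_r\cls z$. In both cases, a step from $b$ permitted by $z$ is the last step of a walk with final node $z$. So $T$ satisfies Lemma \ref{tight}(3) and is tight. As $j$ was arbitrary, (1) follows.
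\end{proof}

\subsection{When $\calr$ is connected}

It remains to prove Theorem \ref{main}(3). We have $\calr=\calb$ exactly when $\varnothing$ is the only source of $\calr$, so condition (b) is necessary.

Let $W_i$ be the set of $i$-nodes of the form $o_k+m\ve$ with $m\gs0$. Then
\[W_{i+1}=(W_i+\ve)\cup\{o_k\mid\kappa_k=i+1\},\]
so if one of the sets $W_i$ has a greatest element then they all do. The next lemma and its conjugate show that (a) is necessary.

\begin{lemma}
If each $W_i$ has a greatest element $x_i$, then $\la=\{x_i\mid i\in I\}$ is a source of $\calr$.
\end{lemma}

\begin{proof}
We have $x_{i+1}\cgs x_i+\ve$, with equality unless $x_{i+1}$ is one of the nodes $o_k$. So $\la$ is a multipartition. In an illegal hook we would have $p=x_i$ for some $i$, and either $q\in W_i$ or $q=x_{i+1}+\vs$. But then $q\cls p$ or $q\cgs p+\vd$. Hence $\la\in\calr$. If $x_i$ is removable, then $x_{i+1}=o_k$ for some $k$, and $o_k+\vs$ is an addable node greater than $x_i$. So $\la$ is a source.
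\end{proof}

\begin{lemma}\label{empty}
Assume condition (b). If $\la\in\calr$ and $\la^l=\varnothing$, then no node of $\la$ is smaller than $o_l$.
\end{lemma}

\begin{proof}
Suppose there is such a node. Subtracting a multiple of $\vd$, we find one of the form $p=o_k+mu$ with $u\in\{\ve,\vs\}$. Choose it with $m$ minimal, and subject to this with $p$ greatest. By conjugation we may assume $u=\ve$. We first note the following.
\begin{equation}\label{forced}
\text{If $q=(1,c,k')$ with $1\ls c\ls m+1$ and $p\prec q\prec p+\vd$, then $q\in\la$.}
\end{equation}
Otherwise, translating $p$ and $q$ east until $p$ is at the end of its row would give an illegal hook of $\la$. Applying \eqref{forced} to $o_l$, we see that $p+\vd\prec o_l$.

The only removable node of the row $\{o_k,\dots,p\}$ is $p$, and $o_l$ is a greater addable node. By (b), this row must have an illegal hook. So $p\prec q\prec p+\vd\prec o_l$, where $q$ is $(1,c,k')$ with $k'\neq k$ or is $(2,c,k)$, and $1\ls c\ls m+1$. In the first case $q\in\la$ by \eqref{forced}, contrary to the choice of $p$.

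In the second case $q\prec p+\vd=q+(m+2-c)\ve$, and $m+2-c$ is a positive multiple of $n$. So translation by $n\ve$ increases the nodes in layer $k$. The minimality of $m$ now gives $m<n$, whence $m=n-1$ and $q=o_k+\vs$. If $q\notin\la$, then $\la^k$ is a single row, and translating $p$ and $q$ east again gives an illegal hook of $\la$. So $q\in\la$. Since $m\gs1$ and $q\succ p$, this also contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Assume (a) and (b), and suppose $\la\neq\varnothing$ is a source. For each residue $i$ occurring in $\la$, let $x_i$ be the greatest $i$-node of $\la$. We claim that $\la$ has a node $\cgs x_i+\ve$ or a node $\cgs x_i+\vs$. This is clear if $x_i$ is not removable. If it is removable, then there is an addable node $\fa\succ x_i$, and $\fa\succ x_i+\vd$ because $\la$ has no overlaps. By Lemma \ref{empty}, $\fa$ is not one of the nodes $o_l$. So $\fa-\vs$ or $\fa-\ve$ lies in $\la$, proving the claim.

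By conjugation we may assume that $x_{i+1}\cgs x_i+\ve$ for some $i$. Then (O2) rules out $x_i\cgs x_{i+1}+\vs$, so the claim gives $x_{i+2}\cgs x_{i+1}+\ve$. Continuing, we find that all residues occur and
\begin{equation}\label{period}
x_{i+1}\cgs x_i+\ve\qquad\text{for all }i\in I.
\end{equation}

Deleting the first column of every layer preserves $\calr$, since an illegal hook of the result would translate to an illegal hook of the original. By conjugation, so does deleting the first row of every layer. Delete first rows until one of the nodes $x_i$ has moved into row $1$. We obtain an element of $\calr$, no longer necessarily a source, for which \eqref{period} still holds.

Each $o_l$ satisfies $o_l\cls x_{\kappa_l}$, either because it belongs to this multipartition or by Lemma \ref{empty}. By \eqref{period}, $o_l+m\ve\cls x_{\kappa_l+m}$ for all $m\gs0$. So a node $x_i$ in row $1$ is the greatest element of $W_i$, which contradicts (a).
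\end{proof}

\section{Three special cases}\label{specsec}

\subsection{Uglov and Kleshchev multipartitions}

For a diagonal order, the relative order of $\rho_\alpha(x)$ and $\rho_\beta(x)$ depends on neither $x$ nor $\la$, so the strands are totally ordered. For the Kleshchev order we have $(k,s)<(l,t)$ when $k>l$, or when $k=l$ and $s<t$. For Uglov multipartitions with multicharge $(s_1,\dots,s_\ell)$, the strands $(k,s_k+tn)$ are ordered first by $t$ and then by $k$, in directions which depend on conventions. The following criterion resembles the defining-chain condition of \cite{lit}, but needs no conversion to paths.

\begin{cory}
For a diagonal order, $\la$ lies in the component of $\varnothing$ if and only if, for each $j\in\{0,\dots,n-1\}$, there are partitions $\nu^\alpha$ of bounded size, indexed by the strands, such that
\begin{itemize}
\item $\nu^\alpha\subseteq\nu^\beta$ whenever $\alpha<\beta$, and
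\item for each $\alpha=(k,s)$, one of the beta-sets $X(\la^k,s)$ and $X(\nu^\alpha,j)$ contains the other.
\end{itemize}
\end{cory}

\begin{proof}
If $\la^\circ=\varnothing$, use the partitions \eqref{nualpha} for a tight array. Conversely, suppose the $\nu^\alpha$ are given, and take a walk whose nodes have residue $j$. The strands $\alpha_m$ associated with the nodes $z_m$ increase weakly. By the last paragraph of the proof of Lemma \ref{tight}, a step permitted by $z_m$ cannot leave $\bar\nu^{\alpha_m}$. So $b_m\in\bar\nu^{\alpha_m}$ for all $m\gs1$. The $\nu^\alpha$ have bounded size, so condition (3) of Proposition \ref{walks} holds.
\end{proof}

\subsection{The isomorphism with the $n$-regular crystal}

Let $\ell=1$ and $\kappa_1=0$. The $n$-regular model of $B(\La_0)$ is $\calb$ for the diagonal order in which nodes of greater content are greater. The isomorphism from any other model to this one has the form of Greene's theorem.

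\begin{cory}\label{greene}
Take any node order and any $\la\in\calb$, and let $\mu$ be the $n$-regular partition labelling the same vertex of $B(\La_0)$. Then
\[\mu'_1+\dots+\mu'_L=\sum_{j\in I}D^j_L(\la)\qquad\text{for all }L\gs1.\]
\end{cory}

\begin{proof}
Let $v_{i,L}$ be the number of rows of $\mu$ which have length at least $L$ and end in an $i$-node. After cancelling within each block of equal rows, $v_{i,L}-v_{i-1,L}$ is the excess of the prefix of the $i$-signature coming from the rows of length at least $L$. If the cogood node lies in column $L_0$, then its row is the first of length $L_0-1$. So $L_0$ is the least $L$ which maximises this excess. Hence $v$ changes under $\ff i$ by the rule of Proposition \ref{rule}, and by induction $v=w(\la)$. Therefore $\mu'_L=\sum_iw_{i,L}(\la)=\sum_j\big(D^j_L(\la)-D^j_{L-1}(\la)\big)$.
\end{proof}

This applies to each of Fayers's crystals $\calr_A$. In the $n$-restricted model, $\mu$ is the image of $\la'$ under the Mullineux map \cite{fk}, so Corollary \ref{greene} gives a closed formula for that map.

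\subsection{Nakajima's monomial operators}

Take variables $Y_i(t)$ with $i\in I$ and $t\in\bbz$, and put
\[A'_i(t)=Y_i(t-1)Y_i(t+1)Y_{i-1}(t)^{-1}Y_{i+1}(t)^{-1}.\]
Nakajima's operators are $\ff iY=A'_i(t_i^-(Y)+1)^{-1}Y$ and $\ee iY=A'_i(t_i^+(Y))Y$, with the value $0$ if $t_i^\mp(Y)$ does not exist. They do not make the set of all monomials into a crystal. Kashiwara conjectured, in all types, that a monomial with non-negative exponents nevertheless generates a highest-weight crystal \cite[Conjecture 1]{kash}. This is known under a parity condition \cite{nak}, and for $\hsl_n$ in level $1$ \cite{ting} and in the aligned case \cite{st}.

\begin{cory}
For any $n\gs2$, $\kappa\in I^\ell$ and $\xi_1,\dots,\xi_\ell\in\bbz$, the monomials obtained from $\prod_kY_{\kappa_k}(\xi_k)$ by applying Nakajima's operators form a crystal isomorphic to $B(\La)$.
\end{cory}

\begin{proof}
Order the nodes by the height $F(a,c,k)=\xi_k+a+c-2$, breaking ties as in \S\ref{models}. Then $Y_F(\varnothing)$ is the given monomial. By \eqref{markchange}, adding an $i$-node $\fn$ multiplies $Y_F$ by $A'_i(F(\fn)+1)^{-1}$. So by Lemma \ref{coarse}, $Y_F$ commutes with all the operators, and maps $\calb$ onto the set in question. Two elements of $\calb$ with the same image are killed by the same operators $\ee i$, and applying any other $\ee i$ gives two elements which again have the same image. Since $\calb$ has only one source, induction shows that $Y_F$ is injective on $\calb$.
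\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item Axiom (O2) cannot be dropped. Take $n=3$, $\ell=1$ and $\kappa_1=0$, and let nodes with smaller $a+c$ be greater. Then $\ff2\ff1\ff0\varnothing=\ff1\ff2\ff0\varnothing=(2,1)$, whereas the corresponding vertices of $B(\La_0)$ are distinct.
\item In containing $B(\La)$ as one of possibly many components, $\calr$ resembles the product monomial crystals of \cite{ktwwy}.
\item Fayers also suggests modifying the operators on partitions which do have illegal hooks, so that these too form highest-weight crystals \cite[\S7]{fay}. Our results do not address that problem.
\end{enumerate}
\end{rmks}

\begin{thebibliography}{99}

\bibitem{akt} S.~Ariki, V.~Kreiman \& S.~Tsuchioka, `On the tensor product of two basic representations of $U_v(\hsl_e)$', \textit{Adv.\ Math.} \textbf{218} (2008), 28--86.

\bibitem{bz} A.~Berenstein \& A.~Zelevinsky, `Tensor product multiplicities, canonical bases and totally positive varieties', \textit{Invent.\ Math.} \textbf{143} (2001), 77--128.

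\bibitem{berg} C.~Berg, `The ladder crystal', \textit{Electron.\ J.\ Combin.} \textbf{17} (2010).

\bibitem{bbo} P.~Biane, P.~Bougerol \& N.~O'Connell, `Littelmann paths and Brownian paths', \textit{Duke Math.\ J.} \textbf{130} (2005), 127--167.

\bibitem{fay} M.~Fayers, `Partition models for the crystal of the basic $U_q(\hsl_n)$-module', \textit{J.\ Algebraic Combin.} \textbf{32} (2010); arXiv:0906.4129.

\bibitem{fay2} M.~Fayers, `Crystals, regularisation and the Mullineux map', arXiv:2105.06302.

\bibitem{flotw} O.~Foda, B.~Leclerc, M.~Okado, J.-Y.~Thibon \& T.~Welsh, `Branching functions of $A^{(1)}_{n-1}$ and Jantzen--Seitz problem for Ariki--Koike algebras', \textit{Adv.\ Math.} \textbf{141} (1999), 322--365.

\bibitem{fk} B.~Ford \& A.~Kleshchev, `A proof of the Mullineux conjecture', \textit{Math.\ Z.} \textbf{226} (1997), 267--308.

\bibitem{ger} T.~Gerber, `Crystal isomorphisms in Fock spaces and Schensted correspondence in affine type $A$', arXiv:1312.0021.

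\bibitem{gre} C.~Greene, `An extension of Schensted's theorem', \textit{Adv.\ Math.} \textbf{14} (1974), 254--265.

\bibitem{hk} J.~Hong \& S.-J.~Kang, \textit{Introduction to quantum groups and crystal bases}, Graduate Studies in Mathematics 42, Amer.\ Math.\ Soc., 2002.

\bibitem{hu} J.~Hu, `On a generalization of Dipper--James--Murphy's conjecture', arXiv:0902.2497.

\bibitem{jac} N.~Jacon, `Kleshchev multipartitions and extended Young diagrams', arXiv:1706.07595.

\bibitem{jl} N.~Jacon \& C.~Lecouvey, `Crystal isomorphisms for irreducible highest weight $U_v(\hsl_e)$-modules of higher level', \textit{Algebr.\ Represent.\ Theory} \textbf{13} (2010), 467--489.

\bibitem{jmmo} M.~Jimbo, K.~Misra, T.~Miwa \& M.~Okado, `Combinatorics of representations of $U_q(\hsl(n))$ at $q=0$', \textit{Comm.\ Math.\ Phys.} \textbf{136} (1991), 543--566.

\bibitem{ktwwy} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes \& O.~Yacobi, `Highest weights for truncated shifted Yangians and product monomial crystals', arXiv:1511.09131.

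\bibitem{kash} M.~Kashiwara, `Realizations of crystals', \textit{Contemp.\ Math.} \textbf{325} (2003), 133--139; arXiv:math/0202268.

\bibitem{ltv} B.~Leclerc, J.-Y.~Thibon \& E.~Vasserot, `Zelevinsky's involution at roots of unity', \textit{J.\ Reine Angew.\ Math.} \textbf{513} (1999), 33--51.

\bibitem{lit} P.~Littelmann, `A plactic algebra for semisimple Lie algebras', \textit{Adv.\ Math.} \textbf{124} (1996), 312--331.

\bibitem{mm} K.~Misra \& T.~Miwa, `Crystal base for the basic representation of $U_q(\hsl(n))$', \textit{Comm.\ Math.\ Phys.} \textbf{134} (1990), 79--88.

\bibitem{nak} H.~Nakajima, `$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$', \textit{Contemp.\ Math.} \textbf{325} (2003), 141--160.

\bibitem{st} S.~Sam \& P.~Tingley, `Combinatorial realizations of crystals via torus actions on quiver varieties', \textit{J.\ Algebraic Combin.} \textbf{39} (2014); arXiv:1205.5847.

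\bibitem{ting} P.~Tingley, `Monomial crystals and partition crystals', \textit{SIGMA} \textbf{6} (2010), paper 035.

\end{thebibliography}

\end{document}
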